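\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bft}{\mathbf{t}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\BAD}{BAD}

\begin{document}

\title[A short proof of stochastic stability]{A short proof of stochastic stability for expanding circle maps with neutral fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

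\begin{abstract}
Shen and van Strien proved that circle maps such as $x\mapsto x+x^{1+\alpha}\bmod 1$, with $0<\alpha<1$, are strongly stochastically stable under additive noise. We give a short proof of their theorem for the same class of maps. It compares a stationary measure with its translates by means of the maximal ergodic theorem, and uses no inducing and no estimate of escape times. It also shows that the stationary densities satisfy a H\"older condition in $L^1$, uniformly in the noise.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the effect of small noise on a map of the circle $\T=\R/\Z$ which expands everywhere except at finitely many fixed points. Following \cite{SvS}, we say that an orientation preserving covering map $f\colon\T\to\T$ belongs to the class $\sE_\alpha$ if it has the following properties.
\begin{enumerate}
\item[(E1)] For some finite set $P$ and some $N\ge0$, every point of $P_0:=f^N(P)$ is fixed, and $f$ has an $\alpha$-H\"older derivative on each component of $\T\setminus P$.
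\item[(E2)] The one-sided derivatives satisfy $Df(x^-)\ge Df(x^+)\ge1$ everywhere, and $Df(x^+)>1$ if $x\notin P_0$.
\item[(E3)] If $p\in P_0$ and one of the numbers $Df(p^\pm)$ equals $1$, then the ratio $(Df(x)-1)/d(x,p)^\alpha$ has a finite positive limit as $x$ tends to $p$ from that side.
\end{enumerate}
The standard examples are the Pomeau--Manneville map $x\mapsto x+x^{1+\alpha}\bmod1$ \cite{PM} and the map studied by Liverani, Saussol and Vaienti \cite{LSV}. For $\alpha<1$ these have an absolutely continuous invariant probability measure \cite{Pi,Th}, with polynomial decay of correlations \cite{LSV,Yo}.

To add noise, put $f_t=f+t\bmod1$ and $f^n_\bft=f_{t_{n-1}}\circ\dots\circ f_{t_0}$, where $\bft=(t_0,t_1,\dots)$. Let $\theta$ be a compactly supported probability measure on $\R$. A probability measure $\mu$ on $\T$ is \emph{stationary} for $\theta$ if
\[
\mu(A)=\int\mu(f_t^{-1}(A))\,d\theta(t)\quad\text{for all Borel sets }A.
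\]
Equivalently, $\mu\times\theta^\N$ is invariant under $F(x,t_0,t_1,\dots)=(f_{t_0}(x),t_1,t_2,\dots)$. When $\theta$ is the point mass at $0$, this says that $\mu$ is $f$-invariant. We write $\theta_\eps$ for the uniform distribution on $[-\eps,\eps]$.

Our aim is a new proof of the following theorem of Shen and van Strien \cite{SvS}.

\begin{mainthm}
Suppose that $0<\alpha<1$ and $f\in\sE_\alpha$. There is $\eps_0>0$ for which the following statements are true.
\begin{enumerate}
\item For $0<\eps<\eps_0$, exactly one measure $\mu_\eps$ is stationary for $\theta_\eps$.
\item The measure $\mu_\eps$ is absolutely continuous and has support $\T$. For $\Leb\times\theta_\eps^\N$-almost every $(x,\bft)$, the averages $\frac1n\sum_{i=0}^{n-1}\delta_{f^i_\bft(x)}$ converge to $\mu_\eps$ in the weak star topology.
\item The map $f$ has exactly one absolutely continuous invariant probability measure $\mu_f$, and this is its only physical measure.
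\item The map $f$ is strongly stochastically stable: the density of $\mu_\eps$ converges in $L^1$ to that of $\mu_f$ as $\eps\to0$.
\end{enumerate}
\end{mainthm}

\begin{rema}
The shape of the noise distribution plays no part in our estimates, and the proof gives a statement for every distribution with small support; see Remark~\ref{rem:general}. We do use that the noise is additive. The extension to non-additive noise indicated in a remark in \cite{SvS} is not considered here.
\end{rema}

Before \cite{SvS}, Ara\'ujo and Tahzibi \cite{AT} had shown, for a model map with $\alpha<1$, that every weak star accumulation point of $\mu_\eps$ is a convex combination of $\mu_f$ and the point mass at the neutral fixed point. They also proved that for $\alpha\ge1$ the limit is that point mass. So the central difficulty is to show that for $\alpha<1$ no mass collects at the neutral points.

For stochastic stability of uniformly and piecewise expanding maps we refer to \cite{Ki2,BY}, and to \cite{Ra} for a recent treatment in the $C^{1+\alpha}$ setting. Results without uniform expansion include \cite{AA,AV,Sh,Ji}. Deterministic perturbations which keep the neutral fixed point in place are treated in \cite{Gal}.

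The only earlier proof of the Main Theorem that we know of is the one in \cite{SvS}, which builds on \cite{Sh}. It estimates the time a random orbit needs to escape from a fixed point, controls distortion by large deviation bounds on the noise, and then induces in several stages until it reaches a Markov map on a nice set. None of these steps is needed below. The outside results we use are the Birkhoff and maximal ergodic theorems, martingale convergence, the Krylov--Bogolyubov theorem and the Kolmogorov--Riesz compactness criterion.

\section{Strategy of proof and preliminaries}

Once the stationary densities are known to lie in a compact subset of $L^1$, it only remains to identify their limit. Under uniform expansion, compactness comes from the spectral theory of the transfer operator, as in \cite{BY}. Otherwise it is usually derived from a tail estimate for an inducing time, as in \cite{AV,Sh,SvS}.

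We work instead with the stationary measure $\mu$ itself. Take $\beta\in(\alpha,1)$, and let $M$ be the best constant in the inequality $\mu(I)\le M|I|^\beta$ for intervals $I$ starting away from $P_0$. The noise makes $M$ finite. Three observations bound it independently of the noise.
\begin{itemize}
\item An inverse branch shortens an interval of length $r$ by at least a constant times $r^{1+\alpha}$, wherever the noise has put that interval. Since $\beta>\alpha$, it follows that the $r$-neighbourhood of $P_0$ has mass at most $CMr^{\beta-\alpha}$.
\item By the maximal ergodic theorem, the backward orbits which start away from $P_0$ and have poor distortion at scale $r$ then have probability at most $CMr^\beta$.
\item Apart from the contribution of these orbits, a short interval has at most twice the mass of its nearby translates to the right. Since $\beta<1$, summing over the translates gives $M\le\max(M/2,C)$.
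\end{itemize}

Several ingredients have precedents. From \cite{SvS} we take the use of (E2) for one-sided distortion control and the concluding compactness argument. The polynomial contraction of inverse branches is well known; see \cite{LSV,Kl}. The function $Q$ in Lemma~\ref{lem:mass} is L\'evy's concentration function, and we use the classical fact that convolution does not increase it. Lemma~\ref{lem:translate} is a one-sided, integrated relative of the product formula for densities in the natural extension \cite{Le}. The good orbits of Section~\ref{sec:distortion} are a backward version of hyperbolic times \cite{ABV}, with the maximal ergodic theorem in place of the Pliss lemma used in \cite{ABV,SvS}.

\subsection{Expansion and distortion}

Fix $0<\alpha<1$ and $f\in\sE_\alpha$. We use the same letter for a lift of $f$ to $\R$, and $Df$ denotes the right derivative. By (E2) the degree of $f$ is at least $2$, so $f$ has a fixed point. If $P$ is empty we add that point to it. Put
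\[
\rho(x)=d(x,P_0).
\]
There are constants $c_0>0$ and $H\ge1$ such that for all $x$ and all $0\le\ell\le1$,
\begin{align}
Df(x)&\ge1+c_0\,\rho(x)^\alpha,\label{eq:expand}\\
Df(x+\ell)&\le Df(x)\exp(H\ell^\alpha),\label{eq:distort}\\
\rho(f(x))&\le Df(x)^H\rho(x).\label{eq:drift}
\end{align}
Indeed, \eqref{eq:expand} follows from (E2), (E3) and compactness. For \eqref{eq:distort}, note that $P$ cuts $[x,x+\ell]$ into at most $\#P+1$ pieces on which $\log Df$ is $\alpha$-H\"older, and that all jumps of $Df$ are downward.

For \eqref{eq:drift}, let $p\in P_0$ be nearest to $x$, and let $y$ lie strictly between $p$ and $x$. Then $Df(y)\le Df(x)+C\rho(x)^\alpha$. This holds by (E1) if $\rho(x)$ is small, and because $Df$ is bounded otherwise. By \eqref{eq:expand} and Bernoulli's inequality, for $H$ large,
\[
Df(y)\le1+H(Df(x)-1)\le Df(x)^H.
\]
Integrating from $p$ to $x$ and using $f(p)=p$ gives \eqref{eq:drift}.

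Since $f$ is a local homeomorphism which fixes each point of $P_0$, we can choose $\rho_0\in(0,1/4)$ so that $f$ is injective on $\{\rho<2\rho_0\}$. In particular this set is not all of $\T$.

\subsection{Backward orbits}

In Sections~\ref{sec:branches}--\ref{sec:large}, $\mu=h\,dx$ is an absolutely continuous stationary measure for some $\theta$. The natural extension of $(F,\mu\times\theta^\N)$ is a stationary sequence $(x_n,t_n)_{n\in\Z}$ such that $x_{n+1}=f_{t_n}(x_n)$ and $(x_n,t_n,t_{n+1},\dots)$ has law $\mu\times\theta^\N$ for every $n$. We write $\bP$ and $\bE$ for the corresponding probability and expectation.

For $0<\delta<1$, pull the interval $[x_0,x_0+\delta]$ back along the orbit. This gives intervals $[x_{-n},x_{-n}+\ell_n]$, where
\[
\ell_0=\delta,\qquad f(x_{-n}+\ell_n)-f(x_{-n})=\ell_{n-1}\quad(n\ge1).
\]
The lengths $\ell_n$ decrease. Their total distortion is measured by the random variable
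\[
S_\delta=H\sum_{n\ge1}\ell_n^\alpha\in(0,\infty].
\]

\subsection{The key estimate}

Everything will follow from the next bound, whose constants do not depend on $\sup h$.

\begin{theorem}\label{thm:key}
For each $0<\gamma<\alpha(1-\alpha)$ there exist $C>0$ and $\eps_0>0$ with the following property. If $\theta$ is supported in $[-\eps_0,\eps_0]$ and $\mu=h\,dx$ is stationary for $\theta$, with $h$ bounded, then
\[
\|h(\cdot+\delta)-h\|_1\le C\delta^\gamma\qquad\text{for all }0<\delta<1.
\]
\end{theorem}

\subsection{Organisation of the paper}

Sections~\ref{sec:branches}, \ref{sec:distortion} and~\ref{sec:large} correspond to the three observations above, and the last of them ends with the proof of Theorem~\ref{thm:key}. The Main Theorem is deduced in Section~\ref{sec:final}.

\subsection{Notation}

We fix $\beta\in(\alpha,1)$ with $\gamma=\alpha(1-\alpha/\beta)$, and set
\[
M=\sup\bigl\{s^{-\beta}\mu([x,x+s]):\ \rho(x)\ge2\rho_0,\ 0<s\le1\bigr\}.
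\]
Then $M\ge1$, and $M<\infty$ if $h$ is bounded. The letters $C,c,C_1,c_1,\dots$ denote positive constants depending only on $f$ and $\beta$. Only $C$ may change its value from line to line.

\section{Estimates associated to inverse branches}\label{sec:branches}

\subsection{Pulling back an interval}

\begin{lemma}\label{lem:contract}
There is $c>0$ such that, if $\ell>0$ and $s:=f(x+\ell)-f(x)\le1$, then
\[
\ell^{-\alpha}\ge s^{-\alpha}+c\qquad\text{and}\qquad\ell\le s\exp(-c\rho(x)^\alpha).
\]
\end{lemma}

\begin{proof}
Let $b=\max(\rho(x),\ell)\le1$. On at least half of $[x,x+\ell]$ we have $\rho\ge b/(8\#P_0)$. This is clear if $\rho(x)\ge2\ell$. Otherwise $b\le2\ell$, and the set where the inequality fails has measure at most $b/4\le\ell/2$.

Averaging \eqref{eq:expand} over $[x,x+\ell]$ therefore gives $s/\ell\ge1+c_1b^\alpha\ge\exp(c_2b^\alpha)$. This implies the second inequality, and also
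\[
\ell^{-\alpha}\ge s^{-\alpha}(1+\alpha c_2\ell^\alpha)\ge s^{-\alpha}+\alpha c_2(\sup Df)^{-\alpha}.\qedhere
\]
\end{proof}

Consequently, along every backward orbit,
\begin{equation}\label{eq:elln}
\ell_n\le(cn)^{-1/\alpha}\qquad\text{and}\qquad\ell_n\le\delta\exp\Bigl(-c\sum_{j=1}^n\rho(x_{-j})^\alpha\Bigr).
\end{equation}

The next lemma says that a long orbit which ends away from $P_0$ has a large derivative. It is the only place where the noise has to be small.

\begin{lemma}\label{lem:gain}
For each $\Lambda>1$ there exist $m\ge1$ and $\eps_0>0$ such that, if $|t_j|\le\eps_0$ for all $j$ and $\rho(f^m_\bft(z))\ge\rho_0$, then $Df^m_\bft(z)\ge\Lambda$.
\end{lemma}

\begin{proof}
Put $a=\rho_0\Lambda^{-H}/2$, choose $m$ with $(1+c_0a^\alpha)^m\ge\Lambda$, and let $\eps_0=a/m$. Write $z_j=f^j_\bft(z)$ and suppose that $Df^m_\bft(z)<\Lambda$. By \eqref{eq:drift}, $\rho(z_{j+1})\le Df(z_j)^H\rho(z_j)+\eps_0$. Since $Df\ge1$, iteration gives
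\[
\rho_0\le\rho(z_m)\le\Lambda^H(\rho(z_j)+m\eps_0)\qquad(0\le j<m).
\]
Thus $\rho(z_j)\ge a$ for all these $j$, and \eqref{eq:expand} gives $Df^m_\bft(z)\ge\Lambda$, a contradiction.
\end{proof}

\subsection{The mass near the fixed points}

\begin{lemma}\label{lem:mass}
For all $r>0$ we have $\mu\{\rho<r\}\le CMr^{\beta-\alpha}$.
\end{lemma}

\begin{proof}
We may assume that $r\le1$ and $M<\infty$. Let
\[
Q(s)=\sup_x\mu([x,x+s]),\qquad r_n=(r^{-\alpha}+cn)^{-1/\alpha}.
\]
Take an interval $J$ of length $r_n$ and any $t$. The set $f_t^{-1}(J)$ consists of $k=\deg f$ intervals, each of length at most $r_{n+1}$ by Lemma~\ref{lem:contract}. Their left endpoints have the same image, so at most one of these endpoints lies in $\{\rho<2\rho_0\}$. Hence $\mu(f_t^{-1}(J))\le Q(r_{n+1})+kMr_n^\beta$. Integrating over $t$ and using stationarity, we obtain
\[
Q(r_n)\le Q(r_{n+1})+kMr_n^\beta.
\]
As $\mu$ is absolutely continuous, $Q(r_n)\to0$. Since $\beta>\alpha$, it follows that
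\[
Q(r)\le kM\sum_{n\ge0}(r^{-\alpha}+cn)^{-\beta/\alpha}\le kM\Bigl(r^\beta+\frac{\alpha\,r^{\beta-\alpha}}{c(\beta-\alpha)}\Bigr)\le CMr^{\beta-\alpha}.
\]
Finally, $\{\rho<r\}$ is covered by $2\#P_0$ intervals of length $r$.
\end{proof}

\section{Distortion estimates associated to backward orbits}\label{sec:distortion}

In this section $h$ need not be bounded, and $\theta$ may be a point mass.

\subsection{Comparing a measure with its translates}

\begin{lemma}\label{lem:translate}
For every Borel set $A\subset\T$ and every $0<\delta<1$,
\[
\mu(A+\delta)\ge\bE\bigl[1_A(x_0)\,e^{-S_\delta}\bigr].
\]
\end{lemma}

\begin{proof}
Fix $n$ and condition on $t_{-n},\dots,t_{-1}$. Then $x_{-n}$ still has law $\mu$, and $x_0=G(x_{-n})$, where $G=f_{t_{-1}}\circ\dots\circ f_{t_{-n}}$. The lengths $\ell_1,\dots,\ell_n$ are now functions of $z=x_{-n}$.

Lift $G$ to $\R$ and define $T$ by $G(T(z))=G(z)+\delta$. Then $T$ descends to a bi-Lipschitz homeomorphism of $\T$, and $T(z)=z+\ell_n$. By the chain rule and \eqref{eq:distort},
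\[
DT(z)=\frac{DG(z)}{DG(T(z))}\ge w(z):=\exp\Bigl(-H\sum_{j=1}^n\ell_j^\alpha\Bigr).
\]
Let $B=G^{-1}(A)\subset\T$, so that $G^{-1}(A+\delta)=T(B)$.

Given $\eta>0$, take a continuous $u\ge0$, independent of $n$ and of the noise, with $\|h-u\|_1\le\eta$. By \eqref{eq:elln} we have $|u\circ T-u|\le\omega_n$, where $\omega_n\to0$ does not depend on the noise. As $w\le1$,
\begin{align*}
\mu(G^{-1}(A+\delta))&\ge\int_B(u\circ T)\,DT\,dz-\eta\ge\int_B(u\circ T)\,w\,dz-\eta\\
&\ge\int_Bw\,d\mu-2\eta-\omega_n.
\end{align*}
Now average over the noise. The left side becomes $\mu(A+\delta)$ by stationarity. The last integral becomes $\bE[1_A(x_0)w(x_{-n})]$, and $w(x_{-n})\ge e^{-S_\delta}$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Distortion outside a bad set}

For $r>0$ define the event
\[
\BAD(r)=\Bigl\{\sum_{j=0}^n\rho(x_{-j})^\alpha<(n+1)r^\alpha\ \text{ for some }n\ge0\Bigr\}.
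\]
Outside it we have $\sum_{j=1}^n\rho(x_{-j})^\alpha\ge nr^\alpha-1$ for all $n$. By \eqref{eq:elln} and summation of a geometric series,
\begin{equation}\label{eq:good}
\ell_n\le C\delta\exp(-cnr^\alpha)\quad\text{and}\quad S_\delta\le C(\delta/r)^\alpha\qquad\text{outside }\BAD(r).
\end{equation}

\begin{lemma}\label{lem:bad}
For all $r>0$ and $a>0$,
\begin{align}
\bP\bigl(\BAD(r)\cap\{\rho(x_0)\ge a\}\bigr)&\le(r/a)^\alpha\,\bP(\BAD(r)),\label{eq:bad1}\\
\bP(\BAD(r))&\le2\mu\{\rho<2^{1/\alpha}r\}.\label{eq:bad2}
\end{align}
\end{lemma}

\begin{proof}
The maximal ergodic theorem \cite{Gar} states that if $\tau$ preserves a probability measure and $g$ is integrable, then $g$ has non-negative integral over the set where $\sum_{j=0}^ng\circ\tau^j>0$ for some $n\ge0$. Apply it to the backward shift and $g=r^\alpha-\rho(x_0)^\alpha$. The set in question is $\BAD(r)$, so
\[
\bE\bigl[\rho(x_0)^\alpha\,1_{\BAD(r)}\bigr]\le r^\alpha\,\bP(\BAD(r)).
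\]
Markov's inequality gives \eqref{eq:bad1}. Taking $a=2^{1/\alpha}r$ in \eqref{eq:bad1}, we get $\bP(\BAD(r))\le\mu\{\rho<a\}+\frac12\bP(\BAD(r))$, which is \eqref{eq:bad2}.
\end{proof}

\section{Passing to large scale}\label{sec:large}

We now show that the supremum defining $M$ can only be approached by intervals of definite length.

\begin{prop}\label{prop:M}
There exist $\eps_0>0$ and $s_0>0$, depending only on $f$ and $\beta$, such that $M\le s_0^{-\beta}$ whenever $\theta$ is supported in $[-\eps_0,\eps_0]$ and $h$ is bounded.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:mass} and~\ref{lem:bad} give, for all $r>0$,
\begin{equation}\label{eq:badM}
\bP\bigl(\BAD(r)\cap\{\rho(x_0)\ge\rho_0\}\bigr)\le C_1Mr^\beta.
\end{equation}

Next we sharpen \eqref{eq:good}. Let $\Lambda>1$, and let $m$ and $\eps_0$ be given by Lemma~\ref{lem:gain}. Consider a backward orbit outside $\BAD(r)$ such that $\rho\ge\rho_0$ on $[x_0,x_0+\delta]$. By that lemma, $\ell_n\le\ell_m\le\delta/\Lambda$ for $n\ge m$. The geometric mean of this bound and the one in \eqref{eq:good} is
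\[
\ell_n\le C\delta\Lambda^{-1/2}\exp(-cnr^\alpha/2)\qquad(n\ge m).
\]
Using $\ell_n\le\delta$ for $n<m$, we find
\begin{equation}\label{eq:better}
S_\delta\le Hm\delta^\alpha+C_2\Lambda^{-\alpha/2}(\delta/r)^\alpha.
\end{equation}

The constants $C_1$ and $C_2$ do not depend on $\Lambda$. Since $0<\beta<1$, we can choose first an integer $K$, then $\Lambda$ (which determines $m$ and $\eps_0$), and then $s_0\le\rho_0/K$, so that
\[
2K^{\beta-1}+C_1K^{-\beta}\le\tfrac12,\qquad C_2\Lambda^{-\alpha/2}K^{2\alpha}\le\tfrac14,\qquad Hm(Ks_0)^\alpha\le\tfrac14.
\]

Let $I=[x,x+s]$ with $\rho(x)\ge2\rho_0$ and $0<s\le s_0$, and put $r=s/K$. Note that $\rho\ge\rho_0$ on $[x,x+Ks]$. So for $1\le j<K$, \eqref{eq:better} gives $S_{js}\le1/2$ on the event $\{x_0\in I\}\setminus\BAD(r)$. By Lemma~\ref{lem:translate} and \eqref{eq:badM},
\[
\mu(I+js)\ge\tfrac12\bigl(\mu(I)-C_1Mr^\beta\bigr).
\]
This is trivially true for $j=0$ as well. Summing over $0\le j<K$,
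\[
M(Ks)^\beta\ge\mu([x,x+Ks])\ge\tfrac K2\bigl(\mu(I)-C_1M(s/K)^\beta\bigr).
\]
Therefore
\[
s^{-\beta}\mu(I)\le(2K^{\beta-1}+C_1K^{-\beta})M\le M/2.
\]
For $s>s_0$ we simply have $s^{-\beta}\mu([x,x+s])\le s_0^{-\beta}$. Hence $M\le\max(M/2,s_0^{-\beta})$. As $h$ is bounded, $0<M<\infty$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

Take $\eps_0$ from Proposition~\ref{prop:M}, so that $M\le C$. By \eqref{eq:bad2} and Lemma~\ref{lem:mass}, $\bP(\BAD(r))\le Cr^{\beta-\alpha}$. Lemma~\ref{lem:translate} and \eqref{eq:good} now give, for every $r>0$,
\begin{align*}
\tfrac12\|h(\cdot+\delta)-h\|_1&=\sup_A\bigl(\mu(A)-\mu(A+\delta)\bigr)\\
&\le\bE\bigl[1-e^{-S_\delta}\bigr]\le C(\delta/r)^\alpha+Cr^{\beta-\alpha}.
\end{align*}
With $r=\delta^{\alpha/\beta}$, both powers on the right equal $\delta^\gamma$. \qed

\section{Strong stochastic stability}\label{sec:final}

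\subsection{Uniqueness and ergodicity}

Lemma~\ref{lem:translate} also yields uniqueness, for the random and the deterministic system at once.

\begin{prop}\label{prop:unique}
Each $\theta$, including the point mass at $0$, has at most one absolutely continuous stationary measure $\mu$. Such a measure is equivalent to $\Leb$, and $\mu\times\theta^\N$ is ergodic for $F$.
\end{prop}

\begin{proof}
Let $\mu$ be absolutely continuous and stationary. By \eqref{eq:bad2}, $\bP(\BAD(r))\to0$ as $r\to0$, so $S_\delta<\infty$ almost surely by \eqref{eq:good}. If $\mu(A)=0$, then Lemma~\ref{lem:translate}, applied to $A-\delta$, gives $\mu(A-\delta)=0$ for every $\delta\in(0,1)$. Hence
\[
\Leb(A)=\int_0^1\mu(A-\delta)\,d\delta=0,
\]
and $\mu$ is equivalent to $\Leb$.

The rest is standard; compare \cite{Ki1}. Suppose $\mu'\ne\mu$ is another such measure, and let $\nu=(\mu-\mu')^+$. The non-negative measure $\int(f_t)_*\nu\,d\theta(t)$ dominates $\mu-\mu'$, hence dominates $\nu$. It has the same mass as $\nu$, so it equals $\nu$. After normalisation, $\nu$ is thus an absolutely continuous stationary measure which is not equivalent to $\Leb$. This contradicts the first paragraph.

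Finally let $E$ be an $F$-invariant set, and put $u(x)=\theta^\N\{\bft:(x,\bft)\in E\}$. The conditional expectation of $1_E$ given $x,t_0,\dots,t_{n-1}$ is $u(f^n_\bft(x))$. It has the same distribution as $u(x)$, and it tends to $1_E$ by martingale convergence. So $u=1_A$ almost everywhere for some set $A$, and $E=A\times\R^\N$ up to a null set. If $\mu(A)>0$, the normalised restriction of $\mu$ to $A$ is stationary, and uniqueness gives $\mu(A)=1$.
\end{proof}

\subsection{Proof of the Main Theorem}

Fix any $\gamma\in(0,\alpha(1-\alpha))$, take $\eps_0\le1/2$ as in Theorem~\ref{thm:key}, and let $0<\eps<\eps_0$. Since $f$ is continuous, $\theta_\eps$ has a stationary measure by the Krylov--Bogolyubov theorem. Every stationary measure $\mu_\eps$ satisfies
\[
\mu_\eps(A)=\int\theta_\eps\{t:f(x)+t\in A\}\,d\mu_\eps(x)\le\frac{\Leb(A)}{2\eps},
\]
so it has a bounded density $h_\eps$. Proposition~\ref{prop:unique} gives (1), and shows that $\mu_\eps$ is equivalent to $\Leb$ and that $\mu_\eps\times\theta_\eps^\N$ is ergodic. Birkhoff's theorem, applied to a countable dense set of continuous functions, then gives (2).

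The Kolmogorov--Riesz criterion \cite[IV.8]{DS} states that a bounded subset of $L^1(\T)$ is relatively compact if $\|h(\cdot+\delta)-h\|_1\to0$ uniformly on it as $\delta\to0$. So the probability densities satisfying the inequality of Theorem~\ref{thm:key} form a compact set $\mathcal K\subset L^1(\T)$, and this set contains every $h_\eps$. For continuous $\varphi$ we have
\begin{equation}\label{eq:limit}
\int\varphi\,h_\eps\,dx=\iint\varphi(f(x)+t)\,h_\eps(x)\,dx\,d\theta_\eps(t).
\end{equation}
Passing to the limit, we see that every $L^1$ accumulation point of $h_\eps$ as $\eps\to0$ is an invariant probability density for $f$. In particular such a density exists.

By Proposition~\ref{prop:unique} for the point mass at $0$, it is unique, and the corresponding measure $\mu_f$ is ergodic and equivalent to $\Leb$. By Birkhoff's theorem, $\mu_f$ describes the time averages of Lebesgue almost every point. This proves (3). The family $h_\eps$ lies in a compact set and has a single accumulation point as $\eps\to0$, which proves (4). \qed

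\begin{rema}\label{rem:general}
Let $\theta$ be any probability measure on $[-\eps_0/2,\eps_0/2]$. For $0<\eta\le\eps_0/2$ the convolution $\theta*\theta_\eta$ has a bounded density. As above, it has a bounded stationary density, which lies in $\mathcal K$. Letting $\eta\to0$ as in \eqref{eq:limit}, we obtain a stationary density for $\theta$ in $\mathcal K$, and it is the only one by Proposition~\ref{prop:unique}. The same limiting argument shows that this density depends continuously on $\theta$, from the weak star topology to $L^1$.
\end{rema}

\end{document}
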